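# On the hardness of approximating randomized network interdiction with a fixed budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** In path-based randomized network interdiction, an interdictor removes a random set of $\Gamma$ arcs, and a flow player who knows only its distribution sends flow along paths. The value $Z_{\rm RNI}^{\rm Path}$ of this game is also known as the maximum robust flow. Bertsimas, Nasrabadi and Orlin approximated it within a factor of about $\Gamma/4$, and Disser and Matuschke asked whether a constant factor is possible. We give a negative answer that holds even when $\Gamma$ is fixed. For every sufficiently large constant $\Gamma$, it is NP-hard to approximate $Z_{\rm RNI}^{\rm Path}$ within a factor $c\sqrt{\Gamma}/\log^6\Gamma$, where $c>0$ is an absolute constant. Unless P = NP, the best ratio for a fixed budget is therefore polynomial in $\Gamma$. In contrast, the deterministic and arc-based problems can be solved exactly for every fixed budget.

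**Keywords:** network flows, interdiction, robust flows, hardness of approximation

## 1. Introduction

Transport, communication and supply networks have to be operated in anticipation of failures and attacks. The network may be very large, while the number $\Gamma$ of links that are lost simultaneously is small. It is therefore natural to treat $\Gamma$ as a constant and to allow running times such as $|E|^{f(\Gamma)}$.

In the classical *network interdiction* problem, the interdictor removes $\Gamma$ arcs and the flow player then finds a maximum flow. Wood [13] proves that computing its value $Z_{\rm NI}$ is strongly NP-hard, and Chestnut and Zenklusen [6] relate its approximability to that of Densest $k$-Subgraph. Bertsimas, Nasrabadi and Orlin [4] let the interdictor randomize. They obtain an arc-based value $Z_{\rm RNI}$ and a path-based value $Z_{\rm RNI}^{\rm Path}$. For fixed $\Gamma$, one computes $Z_{\rm NI}$ by enumeration and $Z_{\rm RNI}$ by linear optimization [4, 5].

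The path-based value equals the *maximum robust flow* of Aneja *et al.* [1], who compute it for $\Gamma=1$. A proof of NP-hardness for $\Gamma=2$ [8] was found to be flawed by Disser and Matuschke [7], who prove hardness when $\Gamma$ is part of the input. Matuschke [10] recently established NP-hardness of the exact problem for every fixed $\Gamma\ge2$. The best known approximation ratio is
$$1+\frac{\lfloor\Gamma/2\rfloor\lceil\Gamma/2\rceil}{\Gamma+1},$$
proved in [4]; see also [3]. Disser and Matuschke [7] ask whether this can be improved to a constant. We know of no published result that excludes a constant factor.

**Our contribution.** For fixed $\Gamma$, all pure strategies of the interdictor can be listed, so hardness has to come from the flow player's choice of paths. We show that this choice alone forces a loss that is polynomial in $\Gamma$.

1. ***Approximability:*** For every sufficiently large fixed $\Gamma$, it is NP-hard to approximate $Z_{\rm RNI}^{\rm Path}$ within $c\sqrt\Gamma/\log^6\Gamma$ (Theorem 4). Unless P = NP, no algorithm running in time $|E|^{f(\Gamma)}$, for any function $f$, has a constant, polylogarithmic or $\Gamma^{1/2-\varepsilon}$ ratio.

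2. ***Modeling and complexity:*** We introduce *guarded* networks. A guard is an extra node that the interdictor must protect against paths of infinite capacity, but at which no flow is counted. With a guard, a budget $O(\lambda^2)$ suffices for a hardness gap exponential in $\lambda$ (Theorem 2).

3. ***Power of randomization:*** An ordinary network can simulate a guard, because a randomizing interdictor can hide which arc of a cut is left intact. Preserving a gap of order $J$ requires a budget of order $J^2$, up to logarithmic factors (Theorem 3).

Several ingredients come from earlier work. Matuschke [10] encodes colorings as paths and restricts the interdictor to a prescribed family of scenarios. We follow this plan, but the gadgets in [10] rely on exact saturation of capacities, and we need different ones to preserve a large gap. Synchronizing two cuts by paths that run in opposite directions is an idea of Pilipczuk and Wahlström [12]. The stages in Section 4 are small cut problems with linearly ordered terminals, as studied in [9]. Trading the cost of a set against the cost of its elements, as in Section 5, goes back to the reductions in [6, 13].

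## 2. Path-based interdiction as a game

We use the notation of [4]. A network is a directed graph $G=(V,E)$ with capacities $u_e$, a source $s$ and a sink $t$. Parallel arcs are allowed, no arc enters $s$ or leaves $t$, and all paths are simple.

A *flow* $x\in\mathcal X_P$ assigns an amount $x_P\ge0$ to every $s$-$t$ path, with a total of at most $u_e$ on each arc $e$. A *scenario* $\mu\in\Omega$ is a set of $\Gamma$ arcs, and $g(\mu,x)$ is the total flow on paths that avoid $\mu$. By linear programming duality (see [4]),
$$
Z_{\rm RNI}^{\rm Path}=\min_{\alpha\in\Delta(\Omega)}\ \max_{x\in\mathcal X_P}\ \mathbb E_{\mu\sim\alpha}\,g(\mu,x)=\max_{x\in\mathcal X_P}\ \min_{\mu\in\Omega}\ g(\mu,x),
$$
where $\Delta(\Omega)$ is the set of distributions on $\Omega$.

A $\rho$-approximation returns a number between $Z_{\rm RNI}^{\rm Path}/\rho$ and $Z_{\rm RNI}^{\rm Path}$. For fixed $\Gamma$, the guarantee $\min_\mu g(\mu,x)$ of a given flow can be computed by enumeration. Our lower bound therefore also applies to algorithms that return a flow.

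## 3. Guarded network interdiction

We work with two auxiliary models. The first is a convenient way to describe parallel arcs. The second adds the guard.

### 3.1. Weighted formulation

A *weighted network* has three kinds of arcs:

- *breakable arcs*, with infinite capacity and a positive integer weight $w_e$;
- *links*, with infinite capacity, which cannot be attacked;
- *narrow arcs*, with finite capacity $u_e$, which cannot be attacked.

A path is *wide* if it has no narrow arc. We write $U$ for the total capacity of the narrow arcs.

An *attack* $d$ assigns an integer $0\le d_e\le w_e$ to each breakable arc, and its *cost* is $\sum_e d_e$. An arc is *broken* if $d_e=w_e$, and a path is *open* if it has no broken arc. The *survival factor* of a path and the payoff of a flow are
$$
\pi_d(P)=\prod_{e\in P\text{ breakable}}\Big(1-\frac{d_e}{w_e}\Big),\qquad g(d,x)=\sum_P\pi_d(P)\,x_P .
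$$
We often use the bound $\pi_d(P)\ge1-\sum_{e\in P}d_e/w_e$. A set of breakable arcs is identified with the attack that breaks them and leaves all other arcs untouched.

An attack is *admissible* if it leaves no open wide $s$-$t$ path. Given a budget $R$, we call the network

- *$\beta$-strong* if some flow $x$ satisfies $g(d,x)\ge\beta$ for every admissible attack $d$ of cost at most $R$;
- *$\varepsilon$-weak* if there are a random set $S$ of breakable arcs, always admissible and of cost at most $R$, and *prices* $y_e\ge0$ on the narrow arcs, such that
$$
\sum_e u_ey_e\le\varepsilon\qquad\text{and}\qquad \Pr[P\cap S=\emptyset]\le\sum_{e\in P}y_e\quad\text{for every $s$-$t$ path }P. \tag{1}
$$

**Lemma 1.** *Fix integers $\Gamma_0\le\Gamma$. Given a weighted network with budget $\Gamma_0$, with weights at most $\Gamma$ and with at least one narrow arc, one can construct in polynomial time an ordinary network with budget $\Gamma$ such that*

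*(i) $Z_{\rm RNI}^{\rm Path}\ge1/4$ if the weighted network is $\frac12$-strong;*

*(ii) $Z_{\rm RNI}^{\rm Path}\le\varepsilon$ if the weighted network is $\varepsilon$-weak.*

*Proof.* If $\Gamma>\Gamma_0$, add a breakable arc $(s,t)$ of weight $\Gamma-\Gamma_0$. Every admissible attack breaks it, so we may assume that the budget is $\Gamma$.

Replace each breakable arc $e$ by $w_e$ parallel copies and each other arc by $2\Gamma$ copies. Let $m$ be the resulting number of arcs. A copy of a narrow arc $e$ gets capacity $u_e/(2\Gamma)$. Every other copy gets capacity $m^\Gamma+\lceil U\rceil$.

**Part (i):** Take a flow $x$ witnessing strength. We may assume that it uses no wide path, so its value is at most $U$. Split the flow on each path evenly over all choices of copies. In addition, for each of the at most $m^\Gamma$ scenarios that leaves a copy of a wide path intact, send one unit along such a copy. The result is feasible.

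Given a scenario, let $d_e$ count the removed copies of each breakable arc $e$. If $d$ is not admissible, one of the additional units survives. Otherwise $g(d,x)\ge1/2$. The removed copies of links and narrow arcs reduce this amount by a factor of at most two, since their number is at most $\Gamma$.

**Part (ii):** Remove all copies of the arcs in $S$, and arbitrary further arcs to reach $\Gamma$. Any flow in the new network projects to a flow $x$ in the weighted network. By (1), its expected payoff is at most $\sum_Px_P\sum_{e\in P}y_e\le\sum_eu_ey_e\le\varepsilon$. ∎

### 3.2. Guarded formulation

A *guarded network* is a weighted network with an additional distinguished node $\hat t$, the *guard*, which has no outgoing arcs. An attack is now *admissible* if it leaves no open wide path from $s$ to either $t$ or $\hat t$.

The definitions of strong and weak are otherwise unchanged. In particular, flows end at $t$, and (1) concerns only $s$-$t$ paths. The guard thus restricts the interdictor without giving the flow player another destination.

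## 4. Complexity results

We start from the following theorem of Petrank [11]; see [2] for a better constant.

**Theorem 1** ([11]). *There is a constant $\gamma\in(0,1/4]$ for which it is NP-hard to distinguish 3-colorable graphs from graphs in which every 3-coloring leaves at least a $\gamma$ fraction of the edges monochromatic.*

We call graphs of the second kind *far*. This section proves the following result.

**Theorem 2.** *Fix an integer $\lambda\ge1$ and let $R=1440\lambda^2+36\lambda$. Given a graph $H$, one can construct in polynomial time a guarded network with budget $R$ that is $1$-strong if $H$ is 3-colorable, and $17(1-\gamma)^\lambda$-weak if $H$ is far. Its weights are at most $R$, and its finite capacities are integers that depend only on $\lambda$.*

The proof consists of a construction and two lemmas. Put
$$p=6^{-\lambda},\qquad\varepsilon=(1-\gamma)^\lambda,\qquad\Delta=3\lambda .$$
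Since $\gamma\le1/4$, we have $2^{-\Delta}\le p\varepsilon$.

Take $\lambda$ disjoint copies of $H$ and call their vertices *variables*. An *assignment* gives each variable one of three colors. A *term* selects one edge in each copy and prescribes two distinct colors for its ends. Let $T_1,\dots,T_N$ be all the terms, where $N=(6|E(H)|)^\lambda$. They have two properties.

- **(T1)** If $H$ is 3-colorable, there is a random assignment that satisfies each term with probability $p$. Take a proper coloring and permute the colors uniformly and independently in each copy.
- **(T2)** If $H$ is far, every assignment satisfies at most a $p\varepsilon$ fraction of the terms. In each copy it matches at most a $(1-\gamma)/6$ fraction of the choices, and these fractions multiply.

The network consists of a chain, a route and two ladders. Breakable arcs have their own private end nodes unless stated otherwise. An arc written $e\to e'$ runs from the head of $e$ to the tail of $e'$. We use the same notation when $e$ or $e'$ is a node.

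**The chain.** There are nodes $h_0=s,h_1,\dots,h_{3\Delta}$. *Stage* $i\in\{1,\dots,3\Delta\}$ has breakable arcs $A_b,B_b,C_b,D_b$ of weight $40\lambda$, for $b\in\{0,1\}$. For both values of $b$, its links are
$$
\begin{gathered}
h_{i-1}\to D_b,\quad D_b\to h_i,\quad s\to A_b,\quad B_b\to\hat t,\quad C_b\to t,\\
A_b\to B_b,\quad A_b\to C_{1-b},\quad A_b\to D_b,\quad B_b\to C_b,\quad D_b\to C_b .
\end{gathered}
$$
It also has narrow arcs $s\to B_b$ of capacity $(40\lambda)^2$.

**The route.** There is one gadget per variable, and the gadgets are placed in series. Each consists of three parallel branches, one per color. For each term $T_j$ that prescribes a color to the variable, each of the two branches of the *other* colors contains a breakable arc of weight $1$, called a *test* of $T_j$.

Narrow arcs join the tests of each branch into a path between the two ends of the gadget. A branch without tests is a single narrow arc. One narrow arc leads from $h_\Delta$ to the start of the route, and another from its end to $t$. All these narrow arcs have capacity $2^\Delta/p$.

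Paths through the route correspond to assignments. Every term has $4\lambda$ tests, and an assignment satisfies the term exactly when its path avoids them.

**The ladders.** Put $\delta_1=2\Delta$ and $\delta_2=0$. Ladder $k\in\{1,2\}$ has nodes $v_0,\dots,v_N$. For $1\le j\le N$, it has breakable arcs $f_j=(v_{j-1},v_j)$ and $r_j$, both of weight $8\lambda$. We add a superscript $k$ when needed. The links of the ladder are
$$
h_{3\Delta}\to v_0,\qquad v_N\to\hat t,\qquad h_{3\Delta}\to r_N,\qquad r_j\to r_{j-1}\ \ (j\ge2),\qquad r_1\to\hat t .
$$
They form two wide paths from $h_{3\Delta}$ to $\hat t$: the *forward lane* through $f_1,\dots,f_N$ and the *backward lane* through $r_N,\dots,r_1$. The ladder also has narrow arcs of capacity $8\cdot2^{\delta_k}$, namely
$$
h_{\delta_k}\to v_0,\qquad v_{j-1}\to r_j,\qquad r_j\to v_j,\qquad v_N\to t .
$$

**The couplings.** For every $j$, add links from $v^1_{j-1}$ to each test of $T_j$, and from each such test to $v^2_j$. Also add a link from the head of $r^1_j$ to the head of $r^2_j$.

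Apart from arcs into $t$ and $\hat t$, every arc between two different parts goes forward in the order chain, ladder 1, route, ladder 2. The budget is
$$
R=3\Delta\cdot4\cdot40\lambda+4\cdot8\lambda+4\lambda .
$$
It pays for four arcs in each stage, one arc in each lane, and the tests of one term. The ladders will force the interdictor to spend it in this way. The chain will prevent the flow player from using the couplings as shortcuts.

**Lemma 2.** *If $H$ is 3-colorable, the network is $1$-strong.*

*Proof.* A *random chain path* to $h_i$ uses $D_0$ or $D_1$ in each of the first $i$ stages, uniformly and independently. To send an amount along a random path means to distribute it according to the path probabilities. Let $x$ be the sum of the following flows.

(a) In every stage and for each $b$, send $(40\lambda)^2$ units from $s$ through $B_b$ and $C_b$ to $t$.

(b) For each ladder $k$, send $8\cdot2^{\delta_k}$ units along a random chain path to $h_{\delta_k}$, and then through the narrow arc to $v_0$. At each position $j$, pass from $v_{j-1}$ to $v_j$ through $f_j$ or through $r_j$, uniformly and independently. Finish with $v_N\to t$.

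(c) Send $2^\Delta/p$ units along a random chain path to $h_\Delta$, and then through the route according to an independent assignment from (T1).

These flows use disjoint sets of narrow arcs and respect their capacities. Suppose that an admissible attack $d$ of cost at most $R$ has $g(d,x)<1$.

*Step 1: the chain.* In each stage, $B_b$ or $C_b$ is broken, since otherwise (a) delivers at least one unit. By admissibility, each of the sets
$$\{A_b,B_b\},\qquad\{A_b,C_{1-b}\},\qquad\{A_b,D_b,C_b\}$$
also contains a broken arc. In particular, the broken arcs form a vertex cover of the six-cycle
$$A_0,\ B_0,\ C_0,\ A_1,\ B_1,\ C_1 .$$
So at least three arcs of this cycle are broken. If exactly three are, they form a set $\{A_b,C_b,B_{1-b}\}$, and then $D_{1-b}$ is broken too.

Every stage therefore has at least four broken arcs. This leaves $36\lambda<40\lambda$ of the budget, so every stage has exactly four, and $D_0$ or $D_1$ is unbroken. Hence a random chain path to $h_i$ is open with probability at least $2^{-i}$. In particular, there is an open wide path from $s$ to $h_{3\Delta}$.

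*Step 2: the ladders.* By admissibility, each of the four lanes has a broken arc. Only $4\lambda$ of the budget now remains. Thus each lane has exactly one broken arc, and every open path without tests has survival factor at least $1-4\lambda/(8\lambda)=1/2$.

Suppose the broken arcs in ladder $k$ are $f_i$ and $r_j$ with $i\ne j$. A path in (b) avoids both with probability $1/4$. So (b) delivers at least
$$8\cdot2^{\delta_k}\cdot2^{-\delta_k}\cdot\tfrac14\cdot\tfrac12=1,$$
which is impossible. Hence the two broken arcs of ladder $k$ have a common index $j_k$.

*Step 3: the tests.* Suppose $j_1<j_2$. Follow the backward lane of ladder 1 to the head of $r^1_{j_2}$, cross to the head of $r^2_{j_2}$, and follow the backward lane of ladder 2 to $\hat t$. This wide path is open, contradicting admissibility. Hence $j_1\ge j_2$.

Now take any test of $T_{j_1}$. Follow the forward lane of ladder 1 to $v^1_{j_1-1}$, pass through the test, and follow the forward lane of ladder 2 from $v^2_{j_1}$ to $\hat t$. The test is the only arc of this wide path that can be broken, so it is broken.

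These $4\lambda$ tests exhaust the budget, and no further arc is attacked. By (T1), flow (c) delivers at least $(2^\Delta/p)\cdot2^{-\Delta}\cdot p=1$, a contradiction. ∎

**Lemma 3.** *If $H$ is far, the network is $17\varepsilon$-weak.*

*Proof.* In each stage choose a uniform bit $b$, and put $A_b,C_b,B_{1-b},D_{1-b}$ into $S$. Choose a uniform index $j\in\{1,\dots,N\}$, and add $f_j$ and $r_j$ from both ladders, together with the tests of $T_j$. All choices are independent. The cost of $S$ is $R$.

*The chain.* Fix a stage and either value of $b$. Either $C_b\in S$, or all three arcs $A_{1-b},B_b,D_b$ that link into $C_b$ lie in $S$. So no path from $s$ through $C_b$ is open. Moreover, $S$ meets both $\{A_b,B_b\}$ and $\{A_b,D_b\}$.

The first of these intersections shows that no open wide path from $s$ reaches $\hat t$ directly from a stage. The second shows that a path from $s$ to $h_i$ can be open only if it runs through $h_1,\dots,h_i$ in order, using $D_0$ or $D_1$ in each stage. Consequently,
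$$
\text{any fixed path from $s$ to $h_i$ is open with probability at most }2^{-i}. \tag{2}
$$

*Admissibility.* Every remaining wide path from $s$ to $t$ or $\hat t$ enters a ladder from $h_{3\Delta}$. Consider the set consisting of

- the nodes $v^k_i$ with $i<j$;
- both ends of $r^k_i$ for $i>j$, and the tails of $r^k_j$;
- both ends of the tests of $T_i$ for $i<j$, and the tails of the tests of $T_j$.

This set contains the heads of the four links from $h_{3\Delta}$ into the ladders. The only arcs of infinite capacity that leave it are $f^k_j$, $r^k_j$ and the tests of $T_j$. They all lie in $S$, so $S$ is admissible.

*Prices.* A path from $v_0$ to $v_N$ inside one ladder must use $f_j$ or $r_j$. Indeed, these are the only arcs of the ladder that leave the set formed by the nodes $v_i$ with $i<j$, both ends of $r_i$ for $i<j$, and the tail of $r_j$.

An $s$-$t$ path $P$ that can be open ends with one of three narrow arcs. We give prices to these arcs only.

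- *$P$ ends with the arc from ladder 1.* If $P$ enters this ladder from $h_{2\Delta}$, it is never open. Otherwise it passes through $h_{3\Delta}$. By (2), the price $2^{-3\Delta}$ suffices. It contributes $8\cdot2^{-\Delta}$ to $\sum_eu_ey_e$.
- *$P$ ends with the arc from ladder 2.* If $P$ enters this ladder from $h_0$, it is never open. Otherwise it leaves the chain at some $h_i$ with $i\ge\Delta$. The price $2^{-\Delta}$ suffices and contributes $8\cdot2^{-\Delta}$.
- *$P$ ends with the arc from the route.* If $P$ enters the route from $h_\Delta$, it follows the whole route. By (2), (T2) and independence, it is open with probability at most $2^{-\Delta}p\varepsilon$. Otherwise it passes through ladder 1 and is open with probability at most $2^{-2\Delta}\le2^{-\Delta}p\varepsilon$. The price $2^{-\Delta}p\varepsilon$ suffices and contributes $\varepsilon$.

The total is $16\cdot2^{-\Delta}+\varepsilon\le17\varepsilon$. ∎

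*Proof of Theorem 2.* For fixed $\lambda$, the number $N$ of terms and the size of the network are polynomial in the size of $H$. The weights and capacities are as claimed. Lemmas 2 and 3 give the two cases. ∎

## 5. On the power of randomization: removing the guard

Let $R,J\ge1$ be integers. Consider a family $\mathcal L$ of $L$ *blocks*, each a $q$-element subset of $\{1,\dots,n\}$. We call $\mathcal L$ *$(R,J)$-expanding* if, for every $j\le J$, any $j$ blocks together contain at least
$$j\cdot\frac{qR+1}{R+1}$$
elements.

**Theorem 3.** *Fix an $(R,J)$-expanding family and let*
$$K=n(3R+1)+L(qR+1)-1 .$$
*Given a guarded network with budget $R$, one can construct a weighted network without a guard, with budget $3K$, such that*

*(i) if the guarded network is $1$-strong, the new network is $\frac12$-strong;*

*(ii) if the guarded network is $\varepsilon$-weak, the new network is $\big(q\varepsilon+\frac1J+\frac{n(R+2)}L\big)$-weak.*

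*The running time is polynomial in the size of the guarded network and in its total narrow capacity $U$.*

We again give the construction first and then prove the two parts as lemmas. Let $M=\max\{1,\lceil U\rceil\}$, and call $\tau\in\{1,\dots,M\}$ a *period*.

- **Copies.** Take $n$ copies of the guarded network, sharing only the source $s$. Let $t_i$ and $\hat t_i$ be the sink and guard of copy $i$, and let $t$ be a new sink. Add breakable arcs $(s,t_i)$ and $(t_i,t)$ of weight $2R$, and a link $(t_i,\hat t_i)$.
- **Spine.** Add a path $s=c_0,c_1,\dots,c_M=t$ of breakable arcs of weight $2K$.
- **Tracks.** For each $i$, add a path $\hat t_i=z_{i,1},z_{i,2},\dots,z_{i,M+1}=t$ of breakable arcs of weight $R+1$.
- **Gates.** For each block $\ell$ and period $\tau$, add a node $a_{\ell,\tau}$ and a breakable arc $(a_{\ell,\tau},c_\tau)$ of weight $qR+1$, called *gate* $(\ell,\tau)$. Add links $(z_{i,\tau},a_{\ell,\tau})$ for all $i\in\ell$.
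- **Narrow arcs.** For all $i,\ell,\tau$, add $(c_{\tau-1},z_{i,\tau})$ with capacity $R+1$ and $(c_{\tau-1},a_{\ell,\tau})$ with capacity $1/J$.

The budget is one unit too small to close off an entire period. An unbroken gate connects the guards of its block to $t$, so wide paths to these guards must be broken. Paths that use narrow arcs gain little from this connection, because the gate and its period are chosen at random.

**Lemma 4.** *If the guarded network is $1$-strong, the new network is $\frac12$-strong.*

*Proof.* Send the following flows.

(a) In each copy $i$, send the flow witnessing strength, and continue along $(t_i,t)$.

(b) For each $i$ and $\tau$, send $R+1$ units along the spine to $c_{\tau-1}$, then to $z_{i,\tau}$, and along track $i$ to $t$.

(c) For each $\ell$ and $\tau$, send $1/J$ units along the spine to $c_{\tau-1}$, then through gate $(\ell,\tau)$, and along the spine to $t$.

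Their sum is feasible. Suppose an admissible attack $d$ of cost at most $3K$ has payoff less than $1/2$.

The spine is a wide path, so some arc $(c_{\tau-1},c_\tau)$ is broken. Fix this $\tau$. At most $K$ is spent on all other arcs. Hence the remaining spine arcs are unbroken, and together they reduce the survival factor of a path by at most one half. We show that at least $K+1$ must in fact be spent on the other arcs.

*Tracks.* At least $R+1$ is spent on each track after the node $z_{i,\tau}$. Otherwise the corresponding path in (b) delivers at least $(R+1)\cdot\frac12\cdot\frac1{R+1}=\frac12$.

*Gates.* Let $\phi_\ell=1-d_e/w_e$, where $e$ is gate $(\ell,\tau)$, and let $\Phi=\sum_\ell\phi_\ell$. The amount spent on the gates of period $\tau$ is $(L-\Phi)(qR+1)$. Flow (c) delivers at least $\Phi/(2J)$, so $\Phi<J$.

Let $O$ be the set of blocks with $\phi_\ell>0$. Call a copy *active* if its index belongs to a block of $O$, and let $n'$ be the number of active copies. Since $\Phi\le\min\{|O|,J\}$, expansion gives
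$$
(R+1)\,n'\ge\Phi\,(qR+1). \tag{3}
$$

*Copies.* Let $E_i$ be the total spent on copy $i$, on $(s,t_i)$ and $(t_i,t)$, and on track $i$ before $z_{i,\tau}$. One of $(s,t_i)$ and $(t_i,t)$ is broken, so $E_i\ge2R$. We claim that $E_i\ge3R+1$ if copy $i$ is active.

Suppose instead that $E_i\le3R$. Apart from the broken arc just mentioned, at most $R$ is spent on the arcs counted by $E_i$. No arc of track $i$ before $z_{i,\tau}$ is then broken. So an open wide path leads from $\hat t_i$ along the track, through a gate $(\ell,\tau)$ with $i\in\ell\in O$, and along the spine to $t$.

By admissibility, no open wide path leads from $s$ to $\hat t_i$ or to $t_i$. In particular, $(s,t_i)$ is broken, and the restriction of $d$ to copy $i$ is admissible and costs at most $R$. Thus at least one unit of flow (a) reaches $t_i$. At most $R$ is spent on $(t_i,t)$, whose weight is $2R$, so at least $1/2$ reaches $t$. This contradiction proves the claim.

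The three kinds of expenditure concern disjoint sets of arcs. By (3), their sum is at least
$$
n(R+1)+(L-\Phi)(qR+1)+2Rn+(R+1)n'\ \ge\ n(3R+1)+L(qR+1)=K+1 .
$$
This exceeds the budget. ∎

**Lemma 5.** *If the guarded network is $\varepsilon$-weak, the new network is $\big(q\varepsilon+\frac1J+\frac{n(R+2)}L\big)$-weak.*

*Proof.* Let $S$ and $y$ witness weakness. Choose a period $\tau$ and a block $\ell$ uniformly, independently of each other and of $S$. Break

- the spine arc $(c_{\tau-1},c_\tau)$ and all track arcs $(z_{i,\tau},z_{i,\tau+1})$;
- all gates of period $\tau$ except $(\ell,\tau)$;
- the arc $(t_i,t)$ for each $i\notin\ell$;
- the arc $(s,t_i)$ and the copy of $S$ in copy $i$, for each $i\in\ell$.

The cost is at most
$$2K+n(R+1)+(L-1)(qR+1)+2Rn+qR=3K .$$

Give every narrow arc the price $1/(ML)$. Add $\Pr[i\in\ell]\,y_e$ to the price of each narrow arc $e$ in copy $i$. Since $\sum_i\Pr[i\in\ell]=q$ and $U\le M$, the total of capacity times price is at most
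$$
\frac{Mn(R+1)+ML/J+nU}{ML}+q\varepsilon\ \le\ \frac{n(R+2)}L+\frac1J+q\varepsilon .
$$

We now verify (1) for an $s$-$t$ path $P$. First suppose that $P$ ends with some $(t_i,t)$. If it begins with $(s,t_i)$, it is never open. Otherwise it runs through copy $i$, and is open only if $i\in\ell$ and it avoids the copy of $S$. The added prices cover this probability.

Now suppose that $P$ uses none of the arcs $(t_i,t)$. For each period $\theta$, give $c_\theta$ level $\theta$, and give the nodes $z_{i,\theta}$ and $a_{\ell',\theta}$ level $\theta-1$. All nodes of the copies have level $0$. The only arcs available to $P$ that change the level are the spine arcs, track arcs and gates. Each raises the level by one.

Hence $P$ can be open only if it contains the chosen gate $(\ell,\tau)$. Each gate on $P$ contributes at most $1/(ML)$ to the probability that $P$ is open.

Between two consecutive gates, $P$ leaves the spine and therefore uses a narrow arc. Consider the first gate $(\ell',\theta)$ on $P$. If no narrow arc precedes it, then $P$ starts with a wide path from $s$ to $\hat t_i$ for some $i\in\ell'$. Whenever this gate is chosen, that initial path contains a broken arc, because $(s,t_i)$ is broken and $S$ is admissible. In this case the first gate contributes nothing.

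The probability that $P$ is open is thus at most $1/(ML)$ times its number of narrow arcs. This proves (1). Wide paths have price zero, so the attack is also always admissible. ∎

*Proof of Theorem 3.* The new network consists of $n$ copies and $O(M(n+Lq))$ further arcs. Parts (i) and (ii) are Lemmas 4 and 5. ∎

## 6. Inapproximability bounds

We can now prove the main result.

**Theorem 4.** *There is an absolute constant $c>0$ such that, for every sufficiently large fixed $\Gamma$, it is NP-hard to approximate $Z_{\rm RNI}^{\rm Path}$ within a factor*
$$c\,\frac{\sqrt\Gamma}{\log^6\Gamma}.$$
*This holds even if the capacities are integers bounded by a polynomial in the number of arcs.*

It remains only to find a suitable family of blocks. The standard random construction of expanders suffices.

**Lemma 6.** *Let $R,J,\nu$ be positive integers, and put*
$$q=2\nu(R+1),\qquad n=12J(R+1)\,q,\qquad L=Jn(R+2).$$
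*If $2^\nu\ge4L$, there is an $(R,J)$-expanding family with these parameters.*

*Proof.* Divide the $n$ elements into $q$ groups of size $\sigma=12J(R+1)$. Each block independently picks a uniform element from each group.

Fix $j\le J$ blocks and expose their $qj$ picks one at a time. Each pick repeats an earlier one with conditional probability at most $J/\sigma$. The probability of at least $\nu j$ repetitions is therefore at most
$$
\binom{qj}{\nu j}\Big(\frac J\sigma\Big)^{\nu j}\le\Big(\frac{\mathrm e\,qJ}{\nu\sigma}\Big)^{\nu j}=\Big(\frac{\mathrm e}6\Big)^{\nu j}\le(4L)^{-j}.
$$
There are at most $L^j$ choices of $j$ blocks, and $\sum_{j\ge1}4^{-j}<1$. So with positive probability, any $j\le J$ blocks contain at least $(q-\nu)j$ elements. Finally,
$$(R+1)(q-\nu)=qR+q/2\ge qR+1 . \qquad ∎$$

*Proof of Theorem 4.* For a large integer $\kappa$, set
$$J=2^\kappa,\qquad\lambda=\lceil2\kappa/\gamma\rceil,\qquad R=1440\lambda^2+36\lambda,\qquad\nu=3\kappa .$$
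Then $(1-\gamma)^\lambda\le J^{-2}$. With $q,n,L$ as in Lemma 6,
$$R=O(\kappa^2),\qquad q=O(\kappa^3),\qquad n=O(J\kappa^5),\qquad L=O(J^2\kappa^7).$$
For large $\kappa$ we have $2^\nu=J^3\ge4L$, so the family exists. The budget in Theorem 3 is
$$\Gamma_0(\kappa)=3K=O(J^2\kappa^{12}).$$

Given a sufficiently large $\Gamma$, choose the largest $\kappa$ with $\Gamma_0(\kappa)\le\Gamma$. Then $\kappa\le\log_2\Gamma$ and $\Gamma<\Gamma_0(\kappa+1)$. It follows that
$$J=\Omega\big(\sqrt\Gamma/\log^6\Gamma\big).$$
All these parameters depend only on $\Gamma$, so the family can be found in constant time.

Apply Theorem 2, Theorem 3 and Lemma 1, in this order, to a graph $H$. The total narrow capacity is polynomial in the size of $H$, and all weights are at most $\Gamma$. Hence the reduction takes polynomial time.

If $H$ is 3-colorable, the resulting network has $Z_{\rm RNI}^{\rm Path}\ge1/4$. If $H$ is far, it has
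$$
Z_{\rm RNI}^{\rm Path}\ \le\ \frac{17q}{J^2}+\frac1J+\frac{n(R+2)}L\ =\ \frac{17q}{J^2}+\frac2J\ \le\ \frac3J
$$
for large $\kappa$. An approximation with ratio less than $J/12$ would distinguish the two cases of Theorem 1. Multiplying all capacities by $2\Gamma J$ makes them polynomially bounded integers and preserves the gap. ∎

Together with the algorithm of [4], Theorem 4 places the best polynomial-time ratio for a fixed budget between $\Gamma^{1/2-o(1)}$ and $\Gamma/4+O(1)$, unless P = NP. The square root arises because the reduction needs about $J$ copies to make the blocks expand, and about $J$ blocks per copy to hide the unbroken gate. We do not determine the exact exponent, and the theorem gives no bound for small budgets such as $\Gamma=2$.

## References

[1] Y. P. Aneja, R. Chandrasekaran, K. P. K. Nair, Maximizing residual flow under an arc destruction, *Networks* 38 (2001).

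[2] P. Austrin, R. O'Donnell, L.-Y. Tan, J. Wright, New NP-hardness results for 3-Coloring and 2-to-1 Label Cover, arXiv:1210.5648.

[3] J.-F. Baffier, V. Suppakitpaisarn, H. Hiraishi, H. Imai, Parametric multiroute flow and its application to multilink-attack network, *Discrete Optimization* 22 (2016).

[4] D. Bertsimas, E. Nasrabadi, J. B. Orlin, On the power of randomization in network interdiction, *Operations Research Letters* 44 (2016).

[5] D. Bertsimas, E. Nasrabadi, S. Stiller, Robust and adaptive network flows, *Operations Research* 61 (2013).

[6] S. R. Chestnut, R. Zenklusen, Hardness and approximation for network flow interdiction, *Networks* 69 (2017); arXiv:1511.02486.

[7] Y. Disser, J. Matuschke, The complexity of computing a robust flow, *Operations Research Letters* 48 (2020); arXiv:1704.08241.

[8] D. Du, R. Chandrasekaran, The maximum residual flow problem: NP-hardness with two-arc destruction, *Networks* 50 (2007).

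[9] R. F. Erbacher, T. Jaeger, N. Talele, J. Teutsch, Directed multicut with linearly ordered terminals, arXiv:1407.7498.

[10] J. Matuschke, Stronger hardness for maximum robust flow and randomized network interdiction, arXiv:2511.06505.

[11] E. Petrank, The hardness of approximation: gap location, *Computational Complexity* 4 (1994).

[12] M. Pilipczuk, M. Wahlström, Directed multicut is W[1]-hard, even for four terminal pairs, arXiv:1507.02178.

[13] R. K. Wood, Deterministic network interdiction, *Mathematical and Computer Modelling* 17 (1993).
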